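\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cas}{\mathtt{c}}
\newcommand{\gen}[1]{\mathrm{add}(\mathscr{C}\cdot #1)}

\begin{document}
\title[Module categories generated by simple modules]
{Module categories generated by simple\\
$\mathfrak{sl}_2$-modules: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazorchuk and Zhu described the module category which an arbitrary
simple $\sll$-module generates under tensoring with finite
dimensional modules. We give a short proof of their theorem, based
on three identities for one $2\times 2$ matrix over $U(\sll)$.
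We also reprove that five of the six infinite Dynkin diagrams occur
in the Lie-algebraic context, and exclude the sixth, $B_\infty$,
without the assumption of admissibility.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

\subsection{Motivation and formulation of the problem}\label{s1.1}

Tensoring with $\mathbb{C}^2$ organizes the irreducible
representations of a finite subgroup of $SL_2(\mathbb{C})$ into a
graph, which McKay \cite{Mc} recognized as an affine Dynkin diagram.
The same operation can be applied repeatedly to a simple, possibly
infinite dimensional, $\sll$-module $M$. The direct summands that
arise generate a module category $\gen{M}$ over the monoidal
category $\cC$ of finite dimensional $\sll$-modules. Mazorchuk and
Zhu \cite[Theorem~24]{MZ1} described this category, for every $M$,
in terms of the infinite Dynkin diagrams of \cite{HPR}.

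Their proof draws on the general theory of semi-simple Lie algebras.
Duflo's theorem \cite{Du} matches $M$ with a highest weight module,
and the equivalences of Bernstein and Gelfand \cite{BG} move $M$
between regular central characters. The singular central character,
which is the hard case, is handled by \cite[Theorem~67]{MS} and by a
comparison with category $\mathcal{O}$ modelled on
\cite[Theorem~5.1]{MiSo}. The later survey \cite{MZ2} refers to
\cite{MZ1} for the result, and we know of no other proof.
Our aim is to derive the theorem directly from the commutation
relations of $\sll$.

\subsection{Setup and results}\label{s1.2}

Let $e,f,h$ be the standard basis of $\sll$. Our tool is the operator
\begin{equation}\label{eq-D}
D=\left(\begin{array}{cc}1+h&2f\\2e&1-h\end{array}\right)
\end{equation}
on $\mathbb{C}^2\otimes M$, whose elements we write as columns with
two entries in $M$. The square of $D$ is a scalar $s^2$.
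We prove the following:
\begin{itemize}
\item Each non-zero submodule of $\ker(D-s)$ contains the image of
$D+s$, see Lemma~\ref{lem-key}. This is the main step. Its proof
takes a few lines and is the same for regular and singular central
characters.
\item The category $\gen{M}$ is either simple transitive of type
$A_\infty$, $A_\infty^\infty$, $T_\infty$ or $C_\infty$, or has a
subcategory of type $C_\infty$ with quotient of type $A_\infty$.
Theorem~\ref{thm-main} says which case occurs when. It is
\cite[Theorem~24]{MZ1} in full, with one boundary case corrected,
see Remark~\ref{rem-zero}.
\item All infinite Dynkin diagrams other than $B_\infty$ are realized
by modules over finite dimensional Lie algebras that surject onto
$\sll$, and $B_\infty$ has no locally finitary realization at all,
see Theorem~\ref{thm-six}.
\end{itemize}
The further results of \cite{MZ1}, such as those on uniqueness of
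realizations and on subalgebras of $\sll$, are not treated here.

Only textbook facts are needed to determine $\gen{M}$. One condition
in \cite[Theorem~24]{MZ1} is phrased in terms of projective functors,
and we quote \cite{BG} solely to match it with our condition.

Several ingredients come from earlier work. The operator $D$ is the
cubic Dirac operator of Alekseev and Meinrenken \cite{AM} and Kostant
\cite{Ko2} for $\sll$, and the formulae for its square and its
anticommutators are standard in that theory. The eigenvalues of the
Casimir element on $\mathbb{C}^2\otimes M$ are a special case of
\cite{Ko1}. The conclusions of Propositions~\ref{prop-FM}
and~\ref{prop-equiv} are known, see \cite[Theorem~4.1]{BG},
\cite[Theorem~67]{MS} and \cite[Section~5]{CCM}, and the passage from
the first to the second is the usual argument for translation
functors, cf. \cite[Chapter~7]{Hu}. Our contribution is to obtain
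them from Lemma~\ref{lem-key} and to finish the proof without
category $\mathcal{O}$. In type $D_\infty$ we use the Lie algebra
from \cite{MMr,MZ1} and the classical McKay graph of the normalizer
of a torus. In type $B_\infty$ the argument is that of
\cite[Proposition~23]{MZ1}, carried out in a functor category.

\subsection{Structure of the paper}\label{s1.3}

Section~\ref{s2} fixes the terminology. Section~\ref{s3} analyzes
$\mathbb{C}^2\otimes M$. The main theorem is proved in
Section~\ref{s4}. Section~\ref{s5} settles which diagrams can be
realized.

\section{Finite dimensional $\sll$-modules and their module
categories}\label{s2}

\subsection{Preliminaries}\label{s2.1}

The ground field is $\mathbb{C}$. For $k\geq 0$, let $L(k)$ be the
simple $\sll$-module of dimension $k+1$. The Casimir element
\begin{displaymath}
\cas=(h+1)^2+4fe=(h-1)^2+4ef=1+h^2+2ef+2fe
\end{displaymath}
acts on $L(k)$ as $(k+1)^2$, and on the Verma module
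$\Delta(\lambda)$ of highest weight $\lambda$ as $(\lambda+1)^2$.

We use the following standard facts, see \cite{Di}. The algebra
$U(\sll)$ is noetherian. Tensoring with a finite dimensional module
preserves finite generation. Endomorphisms of simple modules are
scalars. By the last fact, $\cas$ is a scalar on each simple module,
and modules of finite length form a Krull--Schmidt category with
finite dimensional morphism spaces.

Put $V=L(1)$ and write $F$ for the functor by which $V$ acts on a
$\cC$-module category. On modules, $F=V\otimes{}_-$ is exact.
Since $V\cong V^*$, the functor $F$ is self-adjoint. Since
$V\otimes V\cong L(0)\oplus L(2)$, the identity functor is a summand
of $F^2$. Since $L(k)$ is a summand of $V^{\otimes k}$, the category
$\gen{M}$ consists of the summands of finite direct sums of the
modules $F^kM$, where $k\geq 0$.

\subsection{Module categories and their types}\label{s2.2}

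We follow the terminology of \cite{MM,MZ1}. A $\mathbb{C}$-linear
$\cC$-module category is {\em locally finitary} if it is additive and
idempotent split, with finite dimensional morphism spaces and at most
countably many isomorphism classes of indecomposables. Such a
category is {\em transitive} if, for any indecomposables $X$ and $Y$,
some $F^kY$ has $X$ as a summand. It is {\em simple transitive} if,
moreover, it has no non-zero proper $\cC$-stable ideal.

The {\em type} records how $F$ acts on the indecomposables. In type
$A_\infty^\infty$ these are $Y_k$, for $k\in\mathbb{Z}$, and
$FY_k\cong Y_{k-1}\oplus Y_{k+1}$. In the other five types they are
$Y_k$, for $k\geq 0$, with one extra object $Y_0'$ in type $D_\infty$,
and the same formula holds apart from these exceptions:
\begin{displaymath}
\begin{array}{c||l|l}
A_\infty&FY_0\cong Y_1&\\
B_\infty&FY_0\cong Y_1\oplus Y_1&\\
C_\infty&FY_0\cong Y_1&FY_1\cong Y_0\oplus Y_0\oplus Y_2\\
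D_\infty&FY_0\cong FY_0'\cong Y_1&FY_1\cong Y_0\oplus Y_0'\oplus Y_2\\
T_\infty&FY_0\cong Y_0\oplus Y_1&
\end{array}
\end{displaymath}

Let $\mathcal{M}$ be a full $\cC$-stable subcategory of a module
category $\mathcal{K}$, closed under direct sums and summands. The
morphisms that factor through objects of $\mathcal{M}$ form a
$\cC$-stable ideal. If $\mathcal{N}$ is the quotient by this ideal,
then $0\to\mathcal{M}\to\mathcal{K}\to\mathcal{N}\to 0$ is a
{\em short exact sequence} in the sense of \cite[Subsection~5.2]{CM}.

\subsection{A criterion for simplicity}\label{s2.3}

The next lemma covers all semi-simple transitive categories, as well
as the non-semi-simple ones that we shall meet.

\begin{lemma}\label{lem-simple}
Let $\mathcal{M}$ be transitive. Suppose that some indecomposable $Y$
satisfies $\mathcal{M}(Y,Y)=\mathbb{C}$ and $\mathcal{M}(Y,Y')=0$, for
all indecomposable $Y'\not\cong Y$. Then $\mathcal{M}$ is simple
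transitive.
\end{lemma}

\begin{proof}
Let $\mathcal{I}$ be a non-zero $\cC$-stable ideal. By transitivity,
it contains a non-zero morphism of the form $\psi:F^kY\to X$. The
adjoint morphism $Y\to F^kX$ is non-zero. It lies in $\mathcal{I}$,
being the composite of the unit of adjunction and $F^k(\psi)$.
Projecting onto the indecomposable summands of $F^kX$, we get
$\mathrm{id}_Y\in\mathcal{I}$. By transitivity again, $\mathcal{I}$
contains all identity morphisms.
\end{proof}

\section{Tensoring a simple module with $L(1)$}\label{s3}

\subsection{Three identities}\label{s3.1}

Let $M$ be a simple $\sll$-module and choose $s\in\mathbb{C}$ such
that $\cas$ acts on $M$ as $s^2$. For $a\in U(\sll)$, consider the
operators $a'=a\otimes 1$ and $a''=1\otimes a$ on $FM=V\otimes M$.
An element $a\in\sll$ acts on $FM$ as $a'+a''$, and the operator
\eqref{eq-D} is
\begin{displaymath}
D=1+h'h''+2e'f''+2f'e''.
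\end{displaymath}

\begin{lemma}\label{lem-id}
The following identities hold on $FM$:
\begin{align}
D^2&=s^2,\label{eq-1}\\
\cas&=(D+1)^2,\label{eq-2}\\
Da'+a'D&=2(a'+a''),\quad\text{for }a\in\sll.\label{eq-3}
\end{align}
\end{lemma}

\begin{proof}
The square of the matrix \eqref{eq-D} has diagonal entries
$(1+h)^2+4fe$ and $(1-h)^2+4ef$, both equal to $\cas$. Its other
entries are $4f+2[h,f]=0$ and $4e-2[h,e]=0$. Thus $D^2=\cas''=s^2$.

Substituting $a'+a''$ for each generator $a$ in $1+h^2+2ef+2fe$ gives
$\cas'+\cas''-1+2(D-1)$. As $\cas'=4$ and $\cas''=D^2$, this is
$(D+1)^2$.

Traceless $2\times 2$ matrices satisfy $ab+ba=\mathrm{tr}(ab)$. Hence
\begin{displaymath}
Da'+a'D=2a'+\mathrm{tr}(ha)h''+2\,\mathrm{tr}(ea)f''
+2\,\mathrm{tr}(fa)e''=2a'+2a''.\qedhere
\end{displaymath}
\end{proof}

By \eqref{eq-1} and \eqref{eq-2}, the operator $2D$ is the action of
the central element $\cas-s^2-1$. So $D$ is an endomorphism of $FM$
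which preserves every submodule. Define
\begin{displaymath}
M\langle s\rangle:=(D+s)FM.
\end{displaymath}
This is a submodule of $\ker(D-s)$, on which $\cas$ acts as $(s+1)^2$.

\subsection{The key lemma}\label{s3.2}

\begin{lemma}\label{lem-key}
Every non-zero submodule $K$ of $\ker(D-s)$ contains
$M\langle s\rangle$. In particular, $M\langle s\rangle$ is simple
or zero.
\end{lemma}

\begin{proof}
Put $\widetilde{K}=K+e'K+f'K+h'K$. The matrices $1,e,f,h$ span
$\mathrm{End}_{\mathbb{C}}(V)$, so $\widetilde{K}$ is stable under
$\mathrm{End}_{\mathbb{C}}(V)\otimes 1$. Therefore
$\widetilde{K}=V\otimes N$, for a non-zero subspace $N$ of $M$.
Since $[a'+a'',b']=[a,b]'$, for $a,b\in\sll$, the space
$\widetilde{K}$ is stable under $a'+a''$, and hence also under $a''$.
Thus $N$ is a submodule of $M$, and $\widetilde{K}=FM$.

For $v\in K$ and $a\in\sll$, we have $(D+s)v=2sv\in K$ and,
by \eqref{eq-3},
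\begin{equation}\label{eq-4}
(D+s)a'v=(Da'+a'D)v=2\,a\cdot v\in K.
\end{equation}
So $M\langle s\rangle=(D+s)\widetilde{K}\subset K$.
\end{proof}

\begin{proposition}\label{prop-FM}
Assume that $M\not\cong L(0)$.
\begin{enumerate}[$($a$)$]
\item\label{FM.1} If $s\neq 0$, then $FM$ is a direct sum of two
simple modules, on which $\cas$ acts as $(s+1)^2$ and $(s-1)^2$.
\item\label{FM.2} If $s=0$, then $FM$ is indecomposable and of finite
length. It has a simple submodule $S$ such that its composition
factors are $S$, $S$ and, possibly, some copies of $L(0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $e$ and $f$ do not both annihilate $M$, the operator \eqref{eq-D}
is not a scalar. So $M\langle s\rangle$ and $M\langle -s\rangle$ are
non-zero, and hence simple by Lemma~\ref{lem-key}. If $s\neq 0$, then
$FM=M\langle s\rangle\oplus M\langle -s\rangle$ by \eqref{eq-1}, which
proves Claim~\eqref{FM.1}.

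Let $s=0$ and $S=M\langle 0\rangle$. Since $D^2=0$, each non-zero
submodule of $FM$ meets $\ker D$ non-trivially, and so contains $S$ by
Lemma~\ref{lem-key}. Thus $FM$ is indecomposable. In the filtration
$S\subset\ker D\subset FM$, the top quotient is isomorphic to $S$
via $D$. The middle quotient is annihilated by $\sll$, by
\eqref{eq-4}. It is finitely generated, as $FM$ is noetherian, and is
therefore a finite direct sum of copies of $L(0)$.
\end{proof}

\subsection{Translation}\label{s3.3}

For $s\in\mathbb{C}$, let $\mathcal{F}_s$ be the category of finite
length modules annihilated by a power of $\cas-s^2$. If
$N\in\mathcal{F}_s$, then $FN$ has finite length and the only possible
eigenvalues of $\cas$ on $FN$ are $(s\pm 1)^2$. This follows from
exactness of $F$, Lemma~\ref{lem-id}, Proposition~\ref{prop-FM} and
$FL(0)=L(1)$.

For $t=s\pm 1$, let $T_s^tN$ be the generalized eigenspace of $\cas$
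in $FN$ for the eigenvalue $t^2$. This defines an exact functor
$T_s^t=T_{-s}^{-t}:\mathcal{F}_s\to\mathcal{F}_t$. It is left and
right adjoint to $T_t^s$, because $F$ is self-adjoint. On
$\mathcal{F}_s$, we have
\begin{equation}\label{eq-5}
F=T_s^{s-1}\oplus T_s^{s+1},\quad\text{if }s\neq 0;\qquad\qquad
F=T_0^1,\quad\text{if }s=0.
\end{equation}

\begin{proposition}\label{prop-equiv}
If $s$ and $t=s\pm 1$ are both non-zero, then $T_s^t$ and $T_t^s$ are
mutually inverse equivalences.
\end{proposition}

\begin{proof}
Both functors send simple modules to simple modules. For non-trivial
modules this is Proposition~\ref{prop-FM}\eqref{FM.1}, while $L(0)$,
if it lies in the domain, is sent to $L(1)$. At a simple module, the
unit and the counit of adjunction are thus maps between simple
modules. They are adjoint to identity maps of non-zero modules, so
they are non-zero and hence invertible. By exactness, the Five Lemma
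and induction on the length, they are invertible at all objects.
\end{proof}

\section{Module categories generated by simple modules}\label{s4}

In this section, $M$ is a simple $\sll$-module on which $\cas$ acts as
$\vartheta=s^2$.

\subsection{The non-integral case}\label{s4.1}

Let $s\notin\mathbb{Z}$. Starting from $M_s=M$,
Proposition~\ref{prop-equiv} produces simple modules
$M_t\in\mathcal{F}_t$, for $t\in s+\mathbb{Z}$, such that
\begin{equation}\label{eq-6}
T_t^{t\pm 1}M_t\cong M_{t\pm 1},\qquad\text{and hence}\qquad
FM_t\cong M_{t-1}\oplus M_{t+1}.
\end{equation}
So $\gen{M}$ is the additive closure of the $M_t$. It is semi-simple
and transitive, and thus simple transitive by Lemma~\ref{lem-simple}.

An isomorphism $M_t\cong M_u$ with $t\neq u$ forces $u=-t$, which is
possible only for $s\in\frac12+\mathbb{Z}$. For such $s$, the family
$(M_{-t})_t$ also satisfies \eqref{eq-6}, since $T_t^u=T_{-t}^{-u}$.
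Therefore $M_t\cong M_{-t}$ holds either for all $t$ or for none.
This leaves two possibilities:
\begin{itemize}
\item If $s\in\frac12+\mathbb{Z}$ and $M_{-s}\cong M$, then the
distinct indecomposables are $M_{1/2},M_{3/2},\dots$, we have
$FM_{1/2}\cong M_{1/2}\oplus M_{3/2}$, and the type is $T_\infty$.
\item Otherwise the $M_t$ are pairwise non-isomorphic and the type is
$A_\infty^\infty$.
\end{itemize}

\subsection{The singular case}\label{s4.2}

Let $s=0$. Define $P_k\in\mathcal{F}_k$ by $P_0=M$ and
$P_{k+1}=T_k^{k+1}P_k$. By Proposition~\ref{prop-FM}\eqref{FM.2}, the
module $P_1=FM$ is indecomposable and not simple. By
Proposition~\ref{prop-equiv}, the same holds for all $P_k$ with
$k\geq 1$, and $T_k^{k-1}P_k\cong P_{k-1}$, for $k\geq 2$.

It remains to find $T_1^0P_1$. The functor $T_1^0$ annihilates $L(0)$
and sends all other simple modules to simple modules, by
Proposition~\ref{prop-FM}\eqref{FM.1}. The inclusion $S\subset FM$
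gives, by adjunction, a non-zero map $T_1^0S\to M$, so
$T_1^0S\cong M$. By exactness, $T_1^0P_1$ has exactly two composition
factors, both isomorphic to $M$. But $M$ is a direct summand of
$F^2M=FP_1$, and hence of $T_1^0P_1$. Thus $T_1^0P_1\cong M\oplus M$,
and \eqref{eq-5} yields
\begin{displaymath}
FP_0\cong P_1,\qquad FP_1\cong P_0\oplus P_0\oplus P_2,\qquad
FP_k\cong P_{k-1}\oplus P_{k+1},\ \text{ for }k\geq 2.
\end{displaymath}
Different $P_k$ have different eigenvalues of $\cas$, so there are no
non-zero maps between them. Therefore $\gen{M}$ is transitive of type
$C_\infty$. It is simple transitive by Lemma~\ref{lem-simple}, applied
to $Y=P_0$.

\subsection{The regular integral case}\label{s4.3}

Let $s$ be a positive integer and let $M$ be infinite dimensional.
Starting from $M_s=M$, Proposition~\ref{prop-equiv} produces simple
modules $M_k\in\mathcal{F}_k$, for $k\geq 1$, which are translates of
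each other. As $M$ is a summand of $F^{s-1}M_1$, we have
$M_1\not\cong L(0)$. So $M_0:=T_1^0M_1$ is simple as well, and
\begin{equation}\label{eq-7}
FM_k\cong M_{k-1}\oplus M_{k+1},\qquad\text{for }k\geq 1.
\end{equation}

By Subsection~\ref{s4.2}, the category $\mathcal{M}:=\gen{M_0}$ is
simple transitive of type $C_\infty$, and $M_0$ is the only simple
module in it. By \eqref{eq-7}, the indecomposables of $\gen{M}$ are
those of $\mathcal{M}$ together with $M_1,M_2,\dots$. For $k\geq 1$,
the module $M_k$ is not in $\mathcal{M}$, so its identity does not
factor through an object of $\mathcal{M}$. Hence the quotient
$\mathcal{N}$ of $\gen{M}$ by the ideal generated by $\mathcal{M}$ is
semi-simple, with pairwise non-isomorphic simple objects
$M_1,M_2,\dots$. Since $M_0$ vanishes in $\mathcal{N}$,
Formula~\eqref{eq-7} and Lemma~\ref{lem-simple} show that
$\mathcal{N}$ is simple transitive of type $A_\infty$.

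\subsection{Special projective functors}\label{s4.4}

We now restate the condition $M_{-s}\cong M$ in the language of
\cite{MZ1}. Let $\mathcal{Z}_\vartheta$ be the category of modules on
which $\cas-\vartheta$ is locally nilpotent. A {\em projective
functor} on $\mathcal{Z}_\vartheta$ is a direct summand of the
restriction of some $W\otimes{}_-$, where $W\in\cC$. For
$\lambda\notin\mathbb{Z}$, a projective functor on
$\mathcal{Z}_{(\lambda+1)^2}$ is determined up to isomorphism by its
value at $\Delta(\lambda)$, see \cite[Theorem~3.3]{BG}. For
$\lambda\in\frac12+\mathbb{Z}$, the one with value
$\Delta(-\lambda-2)$ is called {\em special}.

Let $s\in\frac12+\mathbb{Z}$. The definition of $T_t^{t\pm 1}$ makes
sense on $\mathcal{Z}_{t^2}$ and gives a projective functor. Let
$\theta$ be the composite of these functors along the shortest path
from $s$ to $-s$. It does not change if $s$ is replaced by $-s$. The
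module $F\Delta(t-1)$ has a filtration with subquotients $\Delta(t)$
and $\Delta(t-2)$, so $T_t^u\Delta(t-1)\cong\Delta(u-1)$, for
$t\neq 0$ and $u=t\pm 1$. Hence
$\theta\Delta(s-1)\cong\Delta(-s-1)$, and $\theta$ is the unique
special projective functor on $\mathcal{Z}_\vartheta$. By
\eqref{eq-6}, we have $\theta M\cong M_{-s}$.

\subsection{Statement}\label{s4.5}

\begin{theorem}[{cf. \cite[Theorem~24]{MZ1}}]\label{thm-main}
Let $M$ be a simple $\sll$-module on which $\cas$ acts as
$\vartheta=s^2$. Then $\gen{M}$ is locally finitary, and the following
holds:
\begin{enumerate}[$($a$)$]
\item\label{main.1} If $s\notin\frac12\mathbb{Z}$, then $\gen{M}$ is
simple transitive of type $A_\infty^\infty$.
\item\label{main.2} If $s\in\frac12+\mathbb{Z}$ and $\theta M\cong M$,
for a special projective functor $\theta$, then $\gen{M}$ is simple
transitive of type $T_\infty$.
\item\label{main.3} If $s\in\frac12+\mathbb{Z}$ and no such $\theta$
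exists, then $\gen{M}$ is simple transitive of type $A_\infty^\infty$.
\item\label{main.4} If $\dim M<\infty$, then $\gen{M}$ is simple
transitive of type $A_\infty$.
\item\label{main.5} If $s\in\mathbb{Z}$ and $\dim M=\infty$, then
there is a short exact sequence
\begin{displaymath}
0\to\mathcal{M}\to\gen{M}\to\mathcal{N}\to 0
\end{displaymath}
with $\mathcal{M}$ simple transitive of type $C_\infty$. The quotient
$\mathcal{N}$ is simple transitive of type $A_\infty$ if
$\vartheta\neq 0$, and is zero if $\vartheta=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each $F^kM$ has finite length, by Subsection~\ref{s3.3}, so $\gen{M}$
is locally finitary. Claims~\eqref{main.1}--\eqref{main.3} follow from
Subsections~\ref{s4.1} and~\ref{s4.4}. If $\dim M<\infty$, then the
Clebsch--Gordan rule shows that $\gen{M}=\cC$ has type $A_\infty$, and
Lemma~\ref{lem-simple} gives Claim~\eqref{main.4}. In
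Claim~\eqref{main.5} we may take $s\geq 0$ and apply
Subsections~\ref{s4.2} and~\ref{s4.3}.
\end{proof}

\begin{remark}\label{rem-zero}
{\em
The statement in \cite{MZ1} does not single out $\vartheta=0$ in
Claim~\eqref{main.5}. The exception is necessary, because $\gen{M}$ is
then itself simple transitive. For $M=\Delta(-1)$, this is also
recorded in \cite[Proposition~16]{MZ1}, see
\cite[Subsection~3.3]{MZ2}.
}
\end{remark}

\section{Realizations of the infinite Dynkin diagrams}\label{s5}

Any surjection $\mathfrak{g}\to\sll$ of Lie algebras lets $\cC$ act on
$\mathfrak{g}$-modules by pullback and tensor product. For
$\mathfrak{g}=\sll$, Theorem~\ref{thm-main} applied to the simple
modules $L(0)$, $\Delta(\frac13)$ and $\Delta(-1)$ gives the types
$A_\infty$, $A_\infty^\infty$ and $C_\infty$. We turn to the other
three types.

\subsection{Realization of type $T_\infty$}\label{s5.1}

Put $\partial=\frac{d}{dx}$ and let $\sll$ act on
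$M=\mathbb{C}[x]\exp(x)$ by the classical oscillator formulae
\begin{displaymath}
e=\tfrac12x^2,\qquad f=-\tfrac12\partial^2,\qquad h=x\partial+\tfrac12.
\end{displaymath}
The operator $\partial^2-1$ lowers the degree of a non-constant
polynomial factor by exactly one, and $h$ raises the degree by exactly
one. So every non-zero submodule contains $\exp(x)$, which generates
$M$. Thus $M$ is simple, and $\cas$ acts on it as
$(x\partial+\frac32)^2-\partial^2x^2=\frac14$.

Under the commutator action, $x$ and $\partial$ span a copy of $V$.
Applying these operators to $M$ therefore gives a non-zero
homomorphism $FM\to M$. In the notation of Subsection~\ref{s4.1}, with
$s=\frac12$, we have $FM\cong M_{-1/2}\oplus M_{3/2}$. Hence
$M_{-1/2}\cong M$, and $\gen{M}$ is simple transitive of type
$T_\infty$.

\subsection{Realization of type $D_\infty$}\label{s5.2}

Let $G=SL_2(\mathbb{C})$, let $T$ be its diagonal torus and let $H$ be
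the normalizer of $T$. The conjugacy class of $h$ is the quadric
$Q=\{a\in\sll:\det a=-1\}\cong G/T$. Let $A$ be the algebra of even
regular functions on $Q$. It is generated by restrictions of quadratic
forms, and the quadratic forms on $\sll$ make up the module
$\mathbb{C}\det\oplus L(4)$. So $L(4)$ generates $A$. We regard $A$ as
a module over $\mathfrak{g}=\sll\ltimes L(4)$, where the abelian ideal
$L(4)$ acts by multiplication. Its submodules are the $G$-stable
ideals, so $A$ is simple.

For $W,W'\in\cC$, a $\mathfrak{g}$-homomorphism
$W\otimes A\to W'\otimes A$ is the same as an $A$-linear
$G$-equivariant map, that is, an even $G$-equivariant regular map
$\psi:Q\to\mathrm{Hom}_{\mathbb{C}}(W,W')$. Evaluation at $h$
identifies equivariant regular maps with $\mathrm{Hom}_T(W,W')$. The
elements of $H\setminus T$ send $h$ to $-h$, so $\psi$ is even exactly
when $\psi(h)$ is $H$-invariant. We get isomorphisms
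\begin{displaymath}
\mathrm{Hom}_{\mathfrak{g}}(W\otimes A,W'\otimes A)\cong
\mathrm{Hom}_H(W,W'),
\end{displaymath}
compatible with composition and with the action of $\cC$. Splitting
idempotents, we see that $\gen{A}$ is equivalent, as a $\cC$-module
category, to the additive closure of the restriction of $\cC$ to $H$.

Let $E_k$ be the $H$-module induced from the character of $T$ of
weight $k$. The modules $E_1\cong V,E_2,\dots$ are simple and pairwise
non-isomorphic, while $E_0$ is the sum of the two characters $\chi_+$
and $\chi_-$ of $H/T$. We have $V\otimes\chi_\pm\cong E_1$ and, by the
projection formula, $V\otimes E_k\cong E_{k-1}\oplus E_{k+1}$, for
$k\geq 1$. Therefore $\gen{A}$ is semi-simple of type $D_\infty$, and
it is simple transitive by Lemma~\ref{lem-simple}.

\subsection{Exclusion of type $B_\infty$}\label{s5.3}

Suppose that $\mathcal{M}$ is locally finitary of type $B_\infty$. We
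work in the abelian category of linear functors from $\mathcal{M}$ to
vector spaces. Its simple objects are the functors
$S_k=\mathcal{M}(Y_k,{}_-)/\mathrm{rad}(Y_k,{}_-)$, and $\dim S_k(X)$
is the multiplicity of $Y_k$ in $X$. The functor $S_0F$ is
one-dimensional at $Y_1$ and vanishes at all other $Y_k$. As
precomposition with $F$ is self-adjoint, we get
\begin{equation}\label{eq-8}
\mathrm{Hom}(S_0,S_0F^2)\cong\mathrm{Hom}(S_0F^2,S_0)\cong
\mathrm{End}(S_0F)=\mathbb{C}.
\end{equation}
The dimension of $S_0F^2(Y_k)$ is the multiplicity of $Y_1$ in $FY_k$.
It equals $2$ for $k=0$, equals $1$ for $k=2$, and is zero otherwise.
Since the identity is a summand of $F^2$, we have
$S_0F^2\cong S_0\oplus R$, where $R$ has exactly two composition
factors, $S_0$ and $S_2$. So $S_0$ is a subobject or a quotient of
$R$, and both options contradict \eqref{eq-8}.

\subsection{Statement}\label{s5.4}

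The results of this section combine into the following theorem.

\begin{theorem}\label{thm-six}
Each of the types $A_\infty$, $A_\infty^\infty$, $C_\infty$,
$D_\infty$ and $T_\infty$ is the type of a locally finitary simple
transitive category $\gen{M}$, where $M$ is a simple module over
$\sll$ or over $\sll\ltimes L(4)$. No locally finitary $\cC$-module
category has type $B_\infty$.
\end{theorem}

\begin{thebibliography}{MiSo}

\bibitem[AM]{AM} A.~Alekseev, E.~Meinrenken. The non-commutative Weil
algebra. Invent. Math. {\bf 139} (2000), 135--172.

\bibitem[BG]{BG} J.~Bernstein, S.~Gelfand. Tensor products of finite
and infinite dimensional representations of semisimple Lie algebras.
Compositio Math. {\bf 41} (1980), 245--285.

\bibitem[CM]{CM} A.~Chan, V.~Mazorchuk. Diagrams and discrete
extensions for finitary $2$-representations. Math. Proc. Cambridge
Philos. Soc. {\bf 166} (2019), 325--352.

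\bibitem[CCM]{CCM} C.-W.~Chen, K.~Coulembier, V.~Mazorchuk. Translated
simple modules for Lie algebras and simple supermodules for Lie
superalgebras. arXiv:1807.03834.

\bibitem[Di]{Di} J.~Dixmier. Enveloping algebras. Graduate Studies in
Mathematics {\bf 11}, Amer. Math. Soc., 1996.

\bibitem[Du]{Du} M.~Duflo. Sur la classification des id{\'e}aux
primitifs dans l'alg{\`e}bre enveloppante d'une alg{\`e}bre de Lie
semi-simple. Ann. of Math. (2) {\bf 105} (1977), 107--120.

\bibitem[HPR]{HPR} D.~Happel, U.~Preiser, C.~M.~Ringel. Binary
polyhedral groups and Euclidean diagrams. Manuscripta Math. {\bf 31}
(1980), 317--329.

\bibitem[Hu]{Hu} J.~Humphreys. Representations of semisimple Lie
algebras in the BGG category $\mathcal{O}$. Graduate Studies in
Mathematics {\bf 94}, Amer. Math. Soc., 2008.

\bibitem[Ko1]{Ko1} B.~Kostant. On the tensor product of a finite and
an infinite dimensional representation. J. Funct. Anal. {\bf 20}
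(1975), 257--285.

\bibitem[Ko2]{Ko2} B.~Kostant. A cubic Dirac operator and the
emergence of Euler number multiplets of representations for equal rank
subgroups. Duke Math. J. {\bf 100} (1999), 447--501.

\bibitem[MM]{MM} V.~Mazorchuk, V.~Miemietz. Transitive
$2$-representations of finitary $2$-categories. Trans. Amer. Math.
Soc. {\bf 368} (2016), 7623--7644.

\bibitem[MMr]{MMr} V.~Mazorchuk, R.~Mr{\dj}en. Lie algebra modules
which are locally finite and with finite multiplicities over the
semisimple part. Nagoya Math. J. {\bf 246} (2022), 430--470.

\bibitem[MS]{MS} V.~Mazorchuk, C.~Stroppel. Categorification of
(induced) cell modules and the rough structure of generalised Verma
modules. Adv. Math. {\bf 219} (2008), 1363--1426.

\bibitem[MZ1]{MZ1} V.~Mazorchuk, X.~Zhu. Infinite rank module
categories over finite dimensional $\mathfrak{sl}_2$-modules in
Lie-algebraic context. arXiv:2405.19894.

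\bibitem[MZ2]{MZ2} V.~Mazorchuk, X.~Zhu. Combinatorics of monoidal
actions in Lie-algebraic context. arXiv:2509.01404.

\bibitem[Mc]{Mc} J.~McKay. Graphs, singularities, and finite groups.
Proc. Sympos. Pure Math. {\bf 37}, Amer. Math. Soc., 1980, 183--186.

\bibitem[MiSo]{MiSo} D.~Mili{\v{c}}i{\'c}, W.~Soergel. The composition
series of modules induced from Whittaker modules. Comment. Math. Helv.
{\bf 72} (1997), 503--520.

\end{thebibliography}

\end{document}
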